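# Hidden strange attractors and a sharp condition for homoclinic orbits in a Lorenz-like system describing convective fluid motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Glukhovsky–Dolzhansky system with Prandtl number $\sigma$, Rayleigh number $R$ and rotation parameter $A$. Its hidden chaotic attractors were previously found by numerical continuation. We prove analytically that, for every $\sigma>1$ and every sufficiently large $R$, the system has a hidden strange attractor for a set of values of $A$ of positive measure. For other values of $A$ it has infinitely many coexisting hidden stable limit cycles. We also prove that the zero equilibrium has a homoclinic orbit for some $R$ if and only if $1<\sigma<1+A^{-1/2}$, which corrects the published condition $\sigma>1$. Outside this range every solution tends to an equilibrium, for every $R$.

## 1 Introduction: self-excited and hidden attractors

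An attractor can often be found by following a trajectory that starts near an unstable equilibrium. Leonov and Kuznetsov based the following classification on whether this is possible [3].

**Definition 1.** An attractor is *hidden* if every equilibrium has a neighborhood disjoint from its basin of attraction. Otherwise it is *self-excited*.

A standard example is the Glukhovsky–Dolzhansky model of convection in a rotating ellipsoid [2]. Leonov, Kuznetsov and Mokaev [1,4] located a hidden chaotic attractor in this model numerically, at $\sigma=4$. In [1] they also bounded the Lyapunov dimension and stated that a homoclinic orbit occurs whenever $\sigma>1$ (see also [8]). Later work gave an exact dimension formula [6], further numerical continuation of hidden attractors [5], and an analysis of local bifurcations [7]. To our knowledge, the existence of a hidden attractor in this model has not been proved.

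Such a proof has to produce a nontrivial attractor and also show that both separatrices of the saddle miss it. We do both for every $\sigma>1$ (Theorem 2), and show that no hidden attractor exists for $\sigma\le1$. The construction takes place near a parameter value at which the system has an invariant plane. The same value is the missing boundary in the homoclinic criterion (Theorem 1). Our result on hidden attractors is asymptotic in $R$, and it does not certify the particular numerical example of [1].

Several ideas come from earlier work. Shooting arguments for homoclinic orbits of Lorenz-type systems appear in [8,9,10], and expansions at large Rayleigh number in [11,1]. The Toda oscillator that we meet is familiar from laser theory [12]. Our limiting return map is a relative of the Hénon–Devaney map [13], and its fold is analyzed in the manner of Crandall and Rabinowitz [14]. The passage from a homoclinic tangency to attractors uses [15–18].

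## 2 A Lorenz-like system

Consider the system
$$
\dot x=\sigma(y-x)-ayz,\qquad \dot y=rx-y-xz,\qquad \dot z=-z+xy, \tag{1}
$$
with $a>0$, $r>0$ and $\delta=\sigma-ar>0$. It is dissipative and its solutions exist for all time [1]. The substitution $X=x$, $Y=\delta(r-z)$, $Z=\delta y$ gives the Glukhovsky–Dolzhansky system
$$
\dot X=-\sigma X+Z+AYZ,\qquad \dot Y=R-Y-XZ,\qquad \dot Z=-Z+XY, \tag{2}
$$
where $A=a/\delta^2$ and $R=r\delta$. All positive triples $(\sigma,A,R)$ occur, and we use them as parameters. The inequality $r>1$ is equivalent to
$$R>R_0=\frac{2\sigma}{1+\sqrt{1+4A\sigma}}.$$
In that case the origin $S_0$ is a saddle with two outgoing separatrices, and there are exactly two more equilibria $S_{1,2}$.

We call a solution *entire* if it is bounded on $\mathbb R$. Since
$$\frac d{dt}(2rz-y^2-z^2)=-(2rz-y^2-z^2)+y^2+z^2,$$
every entire solution other than $S_0$ satisfies
$$
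0<z<2r,\qquad z(t)\ge ce^{-t}\quad(t\ge0). \tag{3}
$$
Here and below $c$ and $C$ denote positive constants.

### 2.1 Change of variables

Put
$$
\mu=\frac{\sigma-1}2,\quad \gamma=\frac{\sigma+1}2,\quad k=\frac1{2\sqrt A},\quad \beta=k+\mu,\quad \eta=k-\mu,
$$
$$
\nu=\sqrt{\sigma+k^2},\quad m=\nu+\gamma,\quad u_*=\frac\eta m,\quad m_1=m-\frac{\beta k}{\nu}.
$$
Then $\beta u_*=\nu-\gamma$, $|u_*|<1$ and $m_1>0$. The condition $1<\sigma<1+A^{-1/2}$ means that $\mu>0$ and $\eta>0$.

For $R>R_0$ let $\varepsilon^{-2}=\sqrt A\,(R-R_0)$ and
$$
p=\tfrac\varepsilon2(x+\sqrt a\,y),\quad q=\tfrac\varepsilon2(x-\sqrt a\,y),\quad v=\varepsilon^{-1}-\varepsilon\sqrt a\,z,\quad \tau=t/\varepsilon .
$$
With $w=q-u_*p$, system (1) becomes
$$
p'=vp-\varepsilon\beta w,\qquad q'=-vq-\varepsilon mw,\qquad v'=1-\varepsilon v-p^2+q^2. \tag{4}
$$
Now $S_0=(0,0,1/\varepsilon)$ and $S_{1,2}=(\pm p_*,\pm q_*,0)$, where $p_*=(1-u_*^2)^{-1/2}$ and $q_*=u_*p_*$. The characteristic polynomial at $S_{1,2}$ is
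$$
\lambda^3+\varepsilon(\sigma+2)\lambda^2+2(\gamma\varepsilon^2+p_*^2+q_*^2)\lambda+4\varepsilon\nu. \tag{5}
$$

We use the functions
$$
u=\frac qp,\quad I=pq,\quad \zeta=1-\varepsilon v,\quad M=\eta\zeta-I,\quad H=\frac{v^2+p^2+q^2}2-\frac k\nu I-\ln|p|.
$$
Direct differentiation gives
$$
u'=-2vu-\varepsilon(u-u_*)(m-\beta u), \tag{6}
$$
$$
I'=-\varepsilon w(mp+\beta q)=\varepsilon(-2\gamma I+\eta p^2-\beta q^2), \tag{7}
$$
$$
M'=\varepsilon(-M+\sigma I+2\mu q^2)=\varepsilon(-2\gamma M+\sigma\eta\zeta+2\mu q^2), \tag{8}
$$
$$
H'=-\varepsilon\,(v^2+m_1w^2-\beta w/p). \tag{9}
$$
By (3), entire solutions other than $S_0$ have $\zeta>0$, and $\zeta<3$ if $R\ge3R_0$. If $\mu,\eta>0$, they also have $M\ge0$, by (8).

### 2.2 Homoclinic orbits and global convergence

**Theorem 1.** *Fix $\sigma>0$ and $A>0$.*

1. *If $\sigma\le1$ or $\sigma\ge1+A^{-1/2}$, then for every $R>0$ each solution of (1) tends to an equilibrium, and $S_0$ has no homoclinic orbit.*
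2. *If $1<\sigma<1+A^{-1/2}$, then $S_0$ has a homoclinic orbit for some $R>R_0$.*

The two parts are proved in Appendices A and B.

**Remark.** The last theorem of [1, Appendix E] asserts the conclusion of part 2 for all $A>0$ and $\sigma>1$. A counterexample can be checked directly. In system (2),
$$
\frac{d}{dt}(X-\sqrt A Z)=-(\sigma+\sqrt A\,Y)(X-\sqrt AZ)+\big(1-(\sigma-1)\sqrt A\big)Z .
$$
For $(\sigma-1)\sqrt A=1$ the plane $q=0$ is therefore invariant. It contains the separatrices, and on it $p'=vp$, so they cannot return to $S_0$. (This plane is also missed by the classification of invariant algebraic surfaces in [7].) For fixed $A$ and $R\to\infty$ one has $ar\to\sigma$, which is the degenerate case that [1] treats only by a limiting argument.

## 3 Definitions of attractors

For chaotic attractors we follow Mora and Viana [15].

**Definition 2.** A compact invariant set is a *strange attractor* if its basin has nonempty interior and it contains a dense trajectory with a positive Lyapunov exponent.

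We need the following known result. It was proved for surface diffeomorphisms and applies to flows through a Poincaré map.

**Theorem A** ([15, Theorem A and §2]; [16,17]; see also [18]). *Let a $C^\infty$ family of three-dimensional flows depend on a parameter $\alpha$. Suppose that at $\alpha=\bar\alpha$ a saddle cycle has a quadratic homoclinic tangency that unfolds generically. Suppose that its multipliers satisfy $|\lambda_1\lambda_2|<1$ and the finitely many nonresonance conditions needed for Sternberg linearization. Then every neighborhood of $\bar\alpha$ contains:*

1. *a set of positive measure on which the flow has a strange attractor near the closure of the homoclinic orbit;*
2. *an interval, on a residual subset of which the flow has infinitely many stable limit cycles.*

## 4 Hidden attractor localization

**Theorem 2.** *For every $\sigma>1$ there is $R_1$ such that the following holds for each $R>R_1$.*

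1. *For a set of values of $A$ of positive Lebesgue measure, system (1) has a hidden strange attractor.*
2. *For a residual subset of some interval of values of $A$, system (1) has infinitely many hidden stable limit cycles.*

*In both cases $S_{1,2}$ are asymptotically stable and attract the separatrices of $S_0$.*

If every solution tends to an equilibrium, then every attractor contains an equilibrium and is self-excited. Theorems 1 and 2 thus give a sharp threshold.

**Corollary.** *System (1) has a hidden attractor for some $A$ and $R$ if and only if $\sigma>1$.*

The proof of Theorem 2 rests on three propositions. The first controls the separatrices (Appendix C).

**Proposition 1.** *For each $\sigma>1$ there are $\varepsilon_0,\eta_0>0$ with the following property. If $\varepsilon<\varepsilon_0$ and $\varepsilon\le\eta\le\eta_0$, then $S_{1,2}$ are asymptotically stable and attract both separatrices of $S_0$.*

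The second describes a return map (Appendix D). We introduce a parameter $\alpha>0$ by
$$
A=(\sigma-1)^{-2}\Big(1+\frac{\alpha}{\sqrt{\ln R}}\Big)^{-2},\qquad\text{that is,}\qquad \eta=\frac{\alpha\mu}{\sqrt{\ln R}}. \tag{10}
$$
Let $\mathcal W$ be the Lambert function, $\mathcal W(s)e^{\mathcal W(s)}=s$ for $s\ge0$. Define
$$
g(Q)=Q\int_{-\infty}^{\infty}e^{-t^2}\,\mathcal W'(Q^2e^{-t^2})\,dt,
$$
$$
J(P,Q)=(P,\,Q+\alpha/P),\qquad K(P,Q)=(P-g(Q),\,Q),\qquad F_\alpha=K\circ J .
$$
The function $g$ is smooth and odd, and $g'(0)=\sqrt\pi$.

**Proposition 2.** *Fix $\sigma>1$ and assume (10). In suitable coordinates $(P,Q)$ on the plane $v=0$, the Poincaré map of (4) converges to $F_\alpha$ as $R\to\infty$. The convergence holds in every $C^n$ norm in $(P,Q,\alpha)$, on compact subsets of $\{P\ne0,\ \alpha>0\}$.*

The third supplies the tangency (Appendix E).

**Proposition 3.** *For some $\bar\alpha>0$, a saddle orbit of $F_{\bar\alpha}$ of period four has a quadratic homoclinic tangency that unfolds generically with $\alpha$. The closure of the homoclinic orbit is a compact subset of $\{P\ne0\}$.*

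*Proof of Theorem 2.* A generically unfolding quadratic tangency persists under $C^3$-small perturbations of the family. By Propositions 2 and 3, for each large $R$ system (4) has a saddle cycle with such a tangency at some $\alpha(R)$, and $\alpha(R)\to\bar\alpha$.

The divergence of (1) is $-(\sigma+2)$, so the multipliers satisfy $|\lambda_2|<1<|\lambda_1|$ and $|\lambda_1\lambda_2|<1$. They converge to the multipliers of a saddle of an area-preserving map. Hence $-\ln|\lambda_2|/\ln|\lambda_1|$ is greater than $1$ and tends to $1$. For large $R$ this excludes all resonances up to any prescribed order. Theorem A now gives the attractors, and they contain no equilibria. The change of parameter $\alpha\mapsto A$ is a diffeomorphism.

For large $R$ and $\alpha$ near $\bar\alpha$, Proposition 1 applies. A trajectory starting close enough to $S_0$ either lies on its stable manifold or follows a separatrix into the open basin of $S_1$ or $S_2$. Thus all solutions starting near an equilibrium tend to equilibria, and the attractors just constructed are hidden. ∎

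# Appendix

Auxiliary notation introduced in an appendix is local to it, except for the separatrix $\Gamma$.

## A Proof of Theorem 1, part 1

For $r\le1$, the function $x^2/\sigma+y^2+(1+a/\sigma)z^2$ has derivative
$$-2x^2+2(1+r)xy-2y^2-2(1+a/\sigma)z^2\le0.$$
By LaSalle's principle $S_0$ is globally asymptotically stable.

Let $r>1$. We check two conditions.

1. No nonconstant entire solution tends to $S_0$ as $t\to+\infty$.
2. On the union of the entire trajectories other than $S_0$, there is a continuous function that strictly decreases along nonconstant solutions.

Condition 1 excludes homoclinic orbits. By the Butler–McGehee lemma [19], it also shows that an $\omega$-limit set either equals $\{S_0\}$ or does not contain $S_0$. In the second case, condition 2 gives a strict Lyapunov function on this set. The set is internally chain transitive and there are finitely many equilibria, so it is a single equilibrium [20, Proposition 6.4].

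**The case $\sigma\le1$.** Put
$$n=y^2+z^2,\qquad D=x^2-ay^2,\qquad N=rx^2-\sigma y^2-\delta z^2 .$$
A rescaled version of $N$ appears in [1, Appendix E]. We have
$$
rD=N+\delta n,\qquad \dot N=-2N+2r(1-\sigma)x^2 .
$$
On entire solutions other than $S_0$, it follows that $N>0$ if $\sigma<1$ and $N=0$ if $\sigma=1$. In both cases $D>0$.

*Check condition 1.* From $N\ge0$ and (3) we get $|x|\ge ce^{-t}$. Along a solution tending to $S_0$, the pair $(x,y)$ solves a linear system whose matrix tends to $\left(\begin{smallmatrix}-\sigma&\sigma\\ r&-1\end{smallmatrix}\right)$. This matrix has one positive eigenvalue and the eigenvalue $-\gamma-\sqrt{\mu^2+\sigma r}<-1$. So $x=o(e^{-t})$, a contradiction.

*Check condition 2.* Let
$$
V=\frac{n-2rz}{2r}-\Psi-\frac{1-\sigma}{2\delta}\ln\frac ND,\qquad \Psi=\frac1{2\sqrt a}\ln\frac{x+\sqrt a\,y}{x-\sqrt a\,y},
$$
where the term with $\ln(N/D)$ is omitted if $\sigma=1$. The first term of $V$ has derivative $z-n/r$. Further,
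$$
\dot\Psi=-z+\frac{N+\delta z^2-(1-\sigma)xy}{D},\qquad
\frac d{dt}\ln\frac ND=\frac{2\delta(1-\sigma)x^2n}{ND}-\frac{2\delta xy}D .
$$
Using $rD=N+\delta n$, we obtain for $n>0$
$$
\dot V=-\frac{(n-rz)^2}{rn}-\frac{\big(Ny-(1-\sigma)xn\big)^2}{nND},
$$
with the last term absent if $\sigma=1$. At $n=0$ we have $\dot V=-N/D<0$.

If $V$ is constant on an arc, then $n=rz>0$ there. Since $\frac d{dt}(n-2rz)=-2(n-rz)$, both $z$ and $y^2$ are constant. Then $xy=z>0$ is constant too, so the arc is an equilibrium.

**The case $\sigma\ge1+A^{-1/2}$.** Here $\eta\le0<\beta$. By (7), entire solutions have $I\le0$. Apart from $S_0$, they have $I<0$ if $\eta<0$. If $\eta=0$, they have $p\ne0$, since otherwise $I$ would decrease through zero.

*Check condition 1.* The pair $(p,q)$ solves a linear system. A nonzero solution that tends to zero approaches the stable direction of the limiting matrix. The slope of this direction is the larger root of the right-hand side of (6) at $v=1/\varepsilon$. This root is positive, which contradicts $I\le0$.

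*Check condition 2.* For $\eta=0$ use $H$: in (9) we have $w/p=q/p\le0$. For $\eta<0$, equations (7) and (9) give
$$
\Big(H+\frac{\beta u_*}{2\nu}\ln|I|\Big)'=-\varepsilon\Big(v^2+m_1w^2-\frac{\beta m\,w^2}{2\nu I}\Big)\le0 .
$$
In both cases the derivative vanishes on an arc only if $v=w=0$ there, and such an arc is an equilibrium. ∎

## B Existence of a homoclinic orbit

Let $\mu,\eta>0$. Let $\Gamma$ be the separatrix that leaves $S_0$ into $p>0$, and let $T\le\infty$ be the first zero of $p$ on it. By (6), $u$ tends to a number in $(0,u_*)$ as $\tau\to-\infty$, and $u>0$ for $\tau<T$.

### B.1 Monotonicity of the slope

**Lemma 1.** *The derivative $u'$ is positive as long as $u\le u_*$. At its first zero before $T$, if there is one, $u'$ changes sign.*

*Proof.* We have $\zeta'=\varepsilon(-\zeta+p^2(1-u^2))$, and $p^2(1-u^2)$ increases near $\tau=-\infty$. Hence $v'<0$ there. Differentiating (6) gives $u''=-Bu'-2uv'$, where $B$ has a positive limit at $-\infty$. So $u'>0$ near $-\infty$.

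Let $\tau_1$ be the first zero of $u'$. Then $u''(\tau_1)=-2uv'\le0$.

Suppose that $u(\tau_1)\le u_*$. By (7), both $I$ and $q^2=Iu$ increase up to $\tau_1$. The first form of (8) then gives $M'>0$. Therefore $\eta\zeta'=M'+I'>0$ and $v'(\tau_1)<0$, a contradiction.

Thus $u(\tau_1)>u_*$ and $I'(\tau_1)<0$. If $u''(\tau_1)=0$, then $v'=0$ and $p^2(1-u^2)=\zeta>0$ at $\tau_1$. At that point
$$v''=-2\zeta p'/p=-\zeta I'/I>0,\qquad u'''=-2uv''<0.$$
This forces $u'<0$ just before $\tau_1$, again a contradiction. ∎

For each $R>R_0$, exactly one of the following alternatives holds:

- (a) $T<\infty$ and $u'>0$ on $(-\infty,T)$;
- (b) $u'<0$ somewhere on $(-\infty,T)$;
- (c) $T=\infty$ and $u'>0$ on $\mathbb R$.

Alternative (b) is open in $R$. So is (a). Indeed, Lemma 1 covers the part of $\Gamma$ where $u\le u_*$. On the remaining compact part, the polar angle of $(p,q)$ has positive derivative, equal to $\varepsilon\beta$ at $T$.

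### B.2 The separatrix at large Rayleigh numbers

**Lemma 2.** *Fix $\sigma>1$ and $\eta_1>0$. If $\varepsilon$ is small and $\varepsilon\le\eta\le\eta_1$, then $\Gamma$ reaches the surface $I=-\mu$. If $\eta$ is fixed and $\varepsilon$ is small, then (a) holds.*

*Proof.* In the variables $(\hat p,\hat q,\hat v)=\varepsilon(p,q,v)$ and the time $s=\tau/\varepsilon$,
$$
\hat p_s=\hat v\hat p-\varepsilon^2\beta(\hat q-u_*\hat p),\quad
\hat q_s=-(\hat v+\varepsilon^2m)\hat q+\varepsilon^2\eta\hat p,\quad
\hat v_s=\hat q^2-\hat p^2+\varepsilon^2(1-\hat v).
$$
We follow $\Gamma$ through three stages.

*Stage 1.* Strong unstable manifolds depend continuously on parameters in $C^1$. So, as $\varepsilon\to0$, $\Gamma$ converges to $(\operatorname{sech}s,0,-\tanh s)$ up to the first time $s_1$ at which $\hat v=-1/2$. During this stage $u=o(1)$. The second equation gives $\hat q(s_1)\ge c\varepsilon^2\eta\ge c\varepsilon^3$.

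For $s_1\le s\le s_1+1/\varepsilon$ we have $\hat p^2+\hat q^2+\hat v^2=1+o(1)$. Suppose that $I$ has not yet reached $-\mu$. Since $I\le\eta\zeta\le3\eta$, we have $\hat p\hat q=O(\varepsilon^2)$. Hence
$$
|\hat q^2-\hat p^2|=1-\hat v^2+o(1),\qquad \hat v_s=\hat q^2-\hat p^2+o(1). \tag{11}
$$

*Stage 2: $\hat v\le-1/2$.* The vector field points into the sector $\{\hat q>0,\ \hat p+\hat q>0\}$, and in this sector $\hat q_s\ge\hat q/4$. So the stage ends within time $O(\ln(1/\varepsilon))$, at a point where $\hat v_s\ge0$.

*Stage 3.* Fix a small $d>0$. By (11), $\hat q^2>\hat p^2$, and $\hat v$ increases to $1-d$ in bounded time. During this stage $\int\hat q^2ds\ge3/2-d-o(1)$. By (8), $M_s\ge-2\gamma\varepsilon^2M+2\mu\hat q^2$. At the end of the stage, therefore,
$$I=\eta d-M\le\eta_1d-2\mu(3/2-d)+o(1)<-\mu.$$
So $I$ reaches $-\mu$ during stage 2 or 3, and $T$ precedes that time.

Now fix $\eta$. In stage 1 we have $u<u_*$, so $u'>0$. In stage 2, Lemma 1 and (6) give $u'>0$, because $v\le-1/(2\varepsilon)$. In stage 3 we have $v'>0$, so $u''<0$ at every zero of $u'$. After such a zero $u'$ would stay negative, whereas $u\to+\infty$ at $T$. Hence (a) holds. ∎

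### B.3 Proof of Theorem 1, part 2

For $R$ slightly above $R_0$, $\Gamma$ is the arc of the one-dimensional center manifold that joins $S_0$ to $S_1$. On this arc $p>0$, so (a) fails. By Lemma 2, the open set on which (a) holds has an unbounded component $(R_h,\infty)$, with $R_h>R_0$. At $R_h$ neither (a) nor (b) can hold, so (c) holds.

Suppose that $u<u_*$ for all time. Then $I$, $u$ and $M$ increase, as in Lemma 1, and $\Gamma$ tends to $S_1$. In the coordinates $(I,u,M)$, the velocity of $\Gamma$ lies in the positive octant and solves the variational equation. Its limiting directions generate a closed convex cone in the closed octant, invariant under the linearized flow at $S_1$. By the Perron–Frobenius theorem for cones, this cone contains an eigenvector $(I_1,u_1,M_1)$. By (8), its eigenvalue $\lambda$ satisfies
$$
(\lambda+\varepsilon)M_1=\varepsilon\big((\sigma+2\mu u_*)I_1+2\mu p_*q_*u_1\big).
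$$
Hence $M_1>0$ and $\lambda\ge-\varepsilon$. The coefficients of (5) are positive, so $\lambda<0$. The other two roots then have negative sum and positive product, and $S_1$ is asymptotically stable. But then $T=\infty$ for all $R$ near $R_h$, a contradiction.

Consequently $u$ eventually exceeds $u_*$ and keeps increasing. By (7), $I'\le-cI$ from some time on, so $p^2=I/u\to0$. On the $\omega$-limit set we have $p\equiv0$, hence $q\equiv0$ by (4). This set is therefore $\{S_0\}$, and $\Gamma$ is homoclinic. ∎

## C Proof of Proposition 1

Constants in this appendix depend on $\sigma$ but not on small $\varepsilon$ and $\eta$. As $\eta\to0$, we have $\nu\to\gamma$ and $k/\nu\to\mu/\gamma<1$. Thus $H$ is bounded below, and its sublevel sets lie in fixed compact subsets of $\{p\ne0\}$. Also $2\nu<\sigma+2$, so (5) and the Hurwitz criterion show that $S_{1,2}$ are asymptotically stable.

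**Lemma 3.** *There is a constant $h$ such that $\Gamma$ meets the set $\{I<0,\ H\le h\}$.*

*Proof.* Start at the time given by Lemma 2, where $M\ge\mu$, and divide the future into unit intervals. If $M\ge\mu$ at the beginning of an interval, then (8) gives
$$-I=M-\eta\zeta\ge e^{-2\gamma\varepsilon}\mu-3\eta\ge\mu/2$$
throughout that interval. If also $\int q^2\ge2\gamma$ over the interval, then at its end
$$M\ge e^{-2\gamma\varepsilon}\mu(1+4\gamma\varepsilon)\ge\mu.$$
This cannot continue forever, because (9) gives $H'\le-\varepsilon m_1q^2$ when $I<0$. So on some unit interval, say $[0,1]$,
$$
-I\ge\mu/2,\qquad \int_0^1q^2\,d\tau\le2\gamma .
$$

Put $\phi=\ln|p|$. Then $|\phi|\le|p|+C|q|$. Since $|w/p|\le1+q^2/|I|$, we can write
$$
\phi'=v+r_1,\qquad v'=-p^2+r_2,\qquad \int_0^1(|r_1|+|r_2|)\,d\tau\le C.
$$
Take $\chi=\tau^4(1-\tau)^4$, for which $|\chi''|\le C\sqrt\chi$. Two integrations by parts give
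$$
\int\chi p^2=\int\chi r_2-\int\chi'r_1-\int\chi''\phi\le C+C\Big(\int\chi p^2\Big)^{1/2}.
$$
Thus $\int_{1/4}^{3/4}p^2\le C$, and the variation of $v$ on $[1/4,3/4]$ is bounded.

Choose $\tau_1\in[1/4,1/3]$ and $\tau_2\in[2/3,3/4]$ at which $p^2+q^2\le C$. At these points $\phi$ is bounded, so $\int_{\tau_1}^{\tau_2}v$ is bounded. Hence $v(\tau_1)$ is bounded, and so is $H(\tau_1)$. ∎

**Lemma 4.** *Fix $h$. For small $\varepsilon$ and $\eta>0$, every solution starting in $\{I<0,\ H\le h\}$ tends to $S_1$ or $S_2$.*

*Proof.* By symmetry assume $p>0$. Enlarge $h$ so that $H(S_1)<h$, and work on the compact set $\mathcal K=\{p>0,\ H\le h+1\}$. Put $\lambda_0=\beta/(2\nu p_*^2)$ and
$$
f(I)=\frac1{2\Lambda}\max\{0,\ \lambda_0+\Lambda(I-p_*q_*)\}^2 .
$$
Here $\Lambda$ is large, and $\eta$ is so small that $\Lambda p_*q_*<\min\{1,\lambda_0\}$. By (7) and (9),
$$
\varepsilon^{-1}(H+f(I))'=-v^2-m_1w^2+w\Big[\frac\beta p-f'(I)(mp+\beta q)\Big].
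$$

Where $f'=0$, we have $I<0$ and $w<0$, so the last term is negative. Where $f'>0$, we have $I>-\lambda_0/\Lambda$, and hence $mp+\beta q\ge mp/2$. The expression $\beta/p-\lambda_0(mp+\beta q)$ vanishes at $S_1$, and
$$I-p_*q_*=pw+u_*(p^2-p_*^2).$$
So the last term is at most
$$-c\Lambda w^2+C|w|\,(|w|+|p-p_*|)\le C\Lambda^{-1}(p-p_*)^2,$$
with $C$ independent of $\Lambda$.

Next, $1-p^2+q^2=-(1-u_*^2)(p^2-p_*^2)+w(w+2u_*p)$. On $\mathcal K$ this gives
$$
\big(v\ln(p/p_*)\big)'\le C(v^2+w^2)-c(p-p_*)^2 .
$$
Choose first a small $\theta>0$ and then a large $\Lambda$. The function $W=H+f(I)+\varepsilon\theta v\ln(p/p_*)$ then satisfies
$$W'\le-c\varepsilon\big(v^2+w^2+(p-p_*)^2\big)\quad\text{on }\mathcal K.$$
For large $\Lambda$ and small $\varepsilon$, we have $W\le h+1/2$ at the initial point and $W\ge h+3/4$ on $\partial\mathcal K$. The solution therefore stays in $\mathcal K$ and tends to $S_1$. ∎

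Lemmas 3 and 4, together with the symmetry $(p,q)\mapsto(-p,-q)$, prove Proposition 1.

## D Proof of Proposition 2

Put $L=\frac12\ln R$. The factor $\varepsilon\beta e^{L}$ and its reciprocal are bounded, together with their derivatives in $\alpha$. All error estimates below include derivatives up to any fixed order. Define
$$
E=\frac{v^2+p^2+q^2}2,\qquad P=\frac{pe^{-E}}{\varepsilon\beta},\qquad Q=qe^{E},\qquad B=(\varepsilon\beta)^2e^{2E}.
$$
The pair $(P,Q)$ gives coordinates on the plane $v=0$ near $p=0$. With $\omega=v^2+w(\beta p+mq)$, system (4) gives
$$
\begin{aligned}
E'&=v-\varepsilon\omega, & v'&=1-BP^2+e^{-2E}Q^2-\varepsilon v,\\
P'&=-e^{-2E}Q+\varepsilon(\beta u_*+\omega)P,\qquad & Q'&=\frac\eta\beta BP-\varepsilon(m+\omega)Q .
\end{aligned} \tag{12}
$$
We regard (12) as a system in four variables, in the region where $P$ and $Q$ are bounded, $E\ge-1$, and $v^2+B\le CL$. There the terms with an explicit factor $\varepsilon$ are $O(\varepsilon L)$.

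We split a return into three passages by the sections
$$\{v=0\}\to\{E=L/2,\ v>0\}\to\{E=L/2,\ v<0\}\to\{v=0\}.$$
In each passage we first solve a reduced system, and then justify the reduction.

**First and third passages.** Here $B=O(\varepsilon)$. Omit the terms containing $B$ and the $O(\varepsilon L)$ terms. Then $Q$ is constant, and $q=Qe^{-E}$ satisfies $2E=v^2+q^2$. Thus $q^2=\mathcal W(Q^2e^{-v^2})$, and
$$
\frac{dP}{dv}=-\frac{Qe^{-2E}}{1+q^2}=-Qe^{-v^2}\mathcal W'(Q^2e^{-v^2}).
$$
Each of these passages therefore converges to $K_{1/2}(P,Q)=(P-g(Q)/2,\,Q)$.

**Second passage.** Here $e^{-2E}=O(\varepsilon)$. Omit the terms containing $e^{-2E}$ and the $O(\varepsilon L)$ terms. Then $P$ is constant, and it is bounded away from zero by assumption. The variable $\phi=\ln|p|=E+\ln|\varepsilon\beta P|$ solves the Toda equation
$$\phi''=1-e^{2\phi},$$
with potential $U=e^{2\phi}/2-\phi$ and energy $h=-\ln|\varepsilon\beta P|=L+O(1)$.

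Over a full period $T(h)$ we have $\int p^2d\tau=T(h)$. The part of the period with $E<L/2$ contributes $O(\varepsilon\sqrt L)$. Since $Q'=\eta p^2/(\beta P)$, the increment of $Q$ is
$$
\frac{\eta\,T(h)}{\beta P}+o(1). \tag{13}
$$

Let $\ell(s)$ be the length of the interval $\{U\le s\}$, and let $p_\pm$ be the values of $e^\phi$ at its ends. Then
$$
T(h)=\sqrt2\int_{1/2}^h\frac{\ell'(s)\,ds}{\sqrt{h-s}},\qquad \ell'=y_+-y_-,\qquad y_\pm=\frac1{p_\pm^2-1}.
$$
Both $y_\pm$ solve $dy/ds=-2y^2(1+y)$, and $y_+\to0$, $y_-\to-1$ as $s\to\infty$. So $\ell'\to1$, and all higher derivatives of $\ell$ tend to zero.

Use a smooth cutoff to separate the integrable singularity of $\ell'$ at $s=1/2$, and differentiate the two resulting convolutions. This gives
$$T(h)\sim2\sqrt{2h},\qquad T^{(j)}(h)=o(\sqrt h)\quad(j\ge1).$$
By (10), the increment (13) converges to $\alpha/P$ with all derivatives. The second passage thus converges to $J$.

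**Justification of the reductions.** Along each reduced solution, the passage time and $\int B\,d\tau$ are $O(\sqrt L)$. In a tube of fixed radius about it, the derivatives of the vector field (12) are $O(1+B)$, and the omitted terms are $O(\varepsilon L)$. The initial data on a section satisfy the reduced relation between $E$ and $v$ up to $O(\varepsilon)$.

Apply Gronwall's inequality to the equations and, successively, to their variational equations. The full and reduced flows differ in $C^n$ by at most
$$\varepsilon L\,e^{C_n\sqrt L}=\varepsilon^{1-o(1)}.$$
The sections are crossed with normal speed at least $1/2$, and there the vector field is $O(\sqrt L)$. So the transition maps also differ by $\varepsilon^{1-o(1)}$.

The return map therefore converges to $K_{1/2}\circ J\circ K_{1/2}$. Conjugation by $K_{1/2}$ turns this map into $F_\alpha$. ∎

## E Proof of Proposition 3

Throughout, $\alpha\ge\alpha_0$ with $\alpha_0$ large. Constants do not depend on $\alpha$ or on the integer $N$ introduced below. We write $F=F_\alpha$.

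### E.1 A saddle orbit and its unstable manifold

Put $G(s)=e^sg(e^s)$, so that $Qg(Q)=G(\ln|Q|)$. With $\theta(t)=\mathcal W(e^t)/(1+\mathcal W(e^t))$,
$$
G^{(j)}(s)=2^j\int_{-\infty}^{2s}\frac{\theta^{(j)}(t)\,dt}{\sqrt{2s-t}},\qquad \theta'=\theta(1-\theta)^2 .
$$
The function $\theta$ increases from $0$ to $1$, and it decays exponentially with its derivatives at $-\infty$. At $+\infty$ we have $\theta'=O(t^{-2})$ and $\theta''=O(t^{-3})$. Split the integral at $t=s$, and for $j=2$ integrate the left part by parts. As $s\to\infty$ this gives
$$
G\sim2(2s)^{1/2},\qquad G'\sim2(2s)^{-1/2},\qquad G''\sim-2(2s)^{-3/2}. \tag{14}
$$
In particular, $(G/G')'\to2$.

Define $s_*$ by $G(s_*)=2\alpha$, and put $Q_*=e^{s_*}$, $P_*=\alpha/Q_*$ and $z_0=(P_*,0)$. Then
$$F(z_0)=(-P_*,Q_*),\qquad F^2(z_0)=-z_0.$$
Since $F$ is odd, $z_0$ lies on an orbit $O$ of period four. We have $\det DF=1$, and
$$
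\operatorname{tr}DF^2(z_0)=\frac{G'(s_*)}\alpha\Big(2+\frac{\sqrt\pi\,Q_*^2}\alpha\Big)-2\to+\infty
$$
as $\alpha\to\infty$. So $O$ is a saddle.

The involution $\iota(P,Q)=(P,-Q-\alpha/P)$ satisfies $\iota F\iota=F^{-1}$ and preserves $O$. Hence it maps $W^u(O)$ to $W^s(O)$. In the coordinates $(P,\xi)$, where $\xi=-PQ/\alpha$, it is the reflection $\xi\mapsto1-\xi$.

**Lemma 5.** *For some $d>0$ independent of $\alpha$, the manifold $W^u(z_0)$ contains a graph $Q=h(P,\alpha)$, $|P|\le d$, whose $C^2$ norm in $(P,\alpha)$ is bounded.*

*Proof.* We have $(\bar P,\bar Q)=-F^2(P,Q)$ if
$$
P=\frac{\alpha}{e^s-Q},\qquad \bar P+g(\bar Q)=\frac\alpha{e^s+\bar Q},\qquad
\frac{G(s)}\alpha=\frac1{1-Qe^{-s}}+\frac1{1+\bar Qe^{-s}} .
$$
Let $|Q|,|\bar Q|\le1$. By (14), the last equation has a unique solution $s$ near $s_*\sim\alpha^2/2$. Its derivatives in $(Q,\bar Q,\alpha)$ grow at most polynomially in $\alpha$. Hence
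$$P=U(Q,\bar Q),\qquad \bar P=\bar U(Q,\bar Q)-g(\bar Q),$$
where $U$ and $\bar U$ tend to zero in $C^2$, including derivatives in $\alpha$. Both equal $P_*$ at $(0,0)$.

Backward orbits of $-F^2$ correspond to sequences $X_0,X_{-1},\dots$ of $Q$-coordinates with
$$
g(X_j)=\bar U(X_{j-1},X_j)-U(X_j,X_{j+1}),\qquad j\le-1 .
$$
Since $g'(0)\ne0$, for each small $X_0$ this is a fixed point equation for a contraction in the norm $\sup_j2^{-j}|X_j|$. So $W^u(z_0)$ contains a curve $P=-g(Q)+o(1)$ over a fixed interval about $Q=0$, with the error small in $C^2$. Inverting this relation gives $h$. ∎

### E.2 A fold of the unstable manifold

For $s\in[\alpha^2/10,\alpha^2/3]$, let $P_0\sim\alpha e^{-s}$ solve $h(P_0,\alpha)+\alpha/P_0=e^s$. Put
$$
(P_n,Q_n)=F^n(P_0,h(P_0,\alpha)),\qquad \xi_n=-P_nQ_n/\alpha,\qquad s_n=\ln|Q_n| .
$$
Then $s_1=s$. The function $\xi_0(s,\alpha)$ and its derivatives of order at most two are $O(e^{-\alpha^2/20})$. As long as $0<\xi_n<1$ for $n\ge1$,
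$$
\xi_n=\xi_{n-1}-1+\frac{G(s_n)}\alpha,\qquad s_{n+1}=s_n+f(\xi_n),\qquad f(\xi)=\ln\frac{1-\xi}\xi . \tag{15}
$$
On $(0,1/2)$ we have $f>0$, $f'<0$ and $f''>0$. Write $\phi_n=\partial_s\xi_n$, $d_n=\partial_ss_n$ and $\kappa_n=G'(s_n)/\alpha$. Then $d_1=1$ and
$$
\phi_n=\phi_{n-1}+\kappa_nd_n,\qquad d_{n+1}=d_n+f'(\xi_n)\phi_n . \tag{16}
$$

Fix $N\ge4$. Call a pair $(s,\alpha)$ *admissible* if
$$
\xi_0<\xi_1,\qquad 0<\xi_1<\dots<\xi_N=\tfrac12,\qquad \phi_1,\dots,\phi_N\ge0 .
$$

**Lemma 6.** *An admissible pair satisfies, for $1\le n\le N$,*
$$
\frac{\alpha^2}9\le s_n\le\frac{3\alpha^2}{10},\qquad \xi_n\ge\frac{cn^2}{\alpha^2},\qquad \frac12-\xi_n\ge\frac{N-n}{3N}. \tag{17}
$$
*In particular $N\le C\alpha$. Moreover, $\kappa_n$ and $\phi_1$ lie between $c\alpha^{-2}$ and $C\alpha^{-2}$.*

*Proof.* By (15), $1<G(s_n)/\alpha<3/2+o(1)$. With (14), this gives the bounds on $s_n$, $\kappa_n$ and $\phi_1$. The inequality $\phi_2\ge0$ gives
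$$|f'(\xi_1)|\le\kappa_2^{-1}+\phi_1^{-1}\le C\alpha^2,$$
so $\xi_1\ge c\alpha^{-2}$.

The $s_n$ increase, so the sequence $\xi_n$ is convex. This proves the last inequality in (17). For $n\le N/2$ we then have $f(\xi_n)\ge\ln2$, and the second differences of $\xi_n$ are at least $c\alpha^{-2}$. Summation and monotonicity give the middle inequality. ∎

For fixed $N$ and $\alpha\to\infty$, choose $s$ so that $\xi_1$ is near $1/(2N)$. Equations (15) and (16) give $\xi_n=n\xi_1+o(1)$ and $\phi_n/\phi_1\to n$. So admissible pairs exist for all large $\alpha$.

Now fix $N>C\alpha_0$, with $C$ from Lemma 6. By that lemma and compactness, there is an admissible pair with the least value $\alpha=\bar\alpha$, and $\bar\alpha>\alpha_0$.

At this pair $\phi_n>0$ for $1\le n<N$. Indeed, at a first zero with $n<N$, (16) would give $d_{n+1}=d_n<0$ and $\phi_{n+1}<0$. Also $\phi_N=0$, since otherwise the implicit function theorem would give admissible pairs with smaller $\alpha$. It follows that $d_n$ decreases from $d_1=1$ to $d_N<0$.

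**Lemma 7.** *At this pair, $\partial_\alpha\xi_N\ne0$ and $\partial_s^2\xi_N\ne0$.*

*Proof.* Suppose that $\tilde s_1=0$ and
$$
\tilde\xi_n=\tilde\xi_{n-1}+\kappa_n\tilde s_n+a_n,\qquad \tilde s_{n+1}=\tilde s_n+f'(\xi_n)\tilde\xi_n+b_n .
$$
Sum the increments of $d_n\tilde\xi_n-\phi_n\tilde s_n$, using (16) and $\phi_N=0$. This gives
$$
d_N\tilde\xi_N=\tilde\xi_0+\sum_{n=1}^Na_nd_n-\sum_{n=1}^{N-1}b_n\phi_n . \tag{18}
$$

For the derivative in $\alpha$, we have $a_n=-G(s_n)/\alpha^2$ and $b_n=0$. Substitute $d_n=(\phi_n-\phi_{n-1})/\kappa_n$ into (18) and sum by parts:
$$
d_N\,\partial_\alpha\xi_N=\frac1\alpha\sum_{n=1}^{N-1}\phi_n\Big[\frac G{G'}(s_{n+1})-\frac G{G'}(s_n)\Big]+O(\alpha e^{-\alpha^2/20}).
$$
Every term of the sum is positive, and the first is at least $\phi_1f(\xi_1)\ge c\alpha^{-2}$. So $\partial_\alpha\xi_N\ne0$.

For the second derivative in $s$, we have $a_n=G''(s_n)d_n^2/\alpha$ and $b_n=f''(\xi_n)\phi_n^2$. Thus
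$$
d_N\,\partial_s^2\xi_N=-S+\frac1\alpha\sum_{n=1}^NG''(s_n)d_n^3+O(e^{-\alpha^2/20}),\qquad S=\sum_{n=1}^{N-1}f''(\xi_n)\phi_n^3 .
$$
The first term of $S$ shows that $S\ge c\alpha^{-6}$. By (17),
$$
\frac{|f'(\xi_n)|^{3/2}}{f''(\xi_n)^{1/2}}=\big(\xi_n(1-\xi_n)(1-2\xi_n)\big)^{-1/2}\le\frac{C\alpha}{n}\sqrt{\frac N{N-n}} .
$$
The sum of these terms over $n<N$ is at most $C\alpha\ln\alpha$. Hölder's inequality now gives
$$
|d_n|\le d_1-d_N=\sum_{j<N}|f'(\xi_j)|\phi_j\le CS^{1/3}(\alpha\ln\alpha)^{2/3}.
$$
Since $|G''(s_n)|\le C\alpha^{-3}$ and $N\le C\alpha$, the sum containing $G''$ contributes at most $CS\alpha^{-1}\ln^2\alpha$ in absolute value. Hence $d_N\,\partial_s^2\xi_N\le-S/2<0$. ∎

### E.3 The homoclinic tangency

The curve $s\mapsto(P_N,\xi_N)$ is a regular arc of $W^u(O)$. By Lemma 7, near the point just constructed it is a graph $\xi=\frac12+\psi(P,\alpha)$, and at that point
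$$
\psi=\psi_P=0,\qquad \psi_{PP}\ne0,\qquad \psi_\alpha\ne0 .
$$
Its reflection $\xi=\frac12-\psi(P,\alpha)$ is an arc of $W^s(O)$. The two arcs have a quadratic tangency at $\alpha=\bar\alpha$, and it unfolds generically.

The backward orbit of the tangency point avoids $P=0$ and converges to $O$. Its forward orbit is the image of the backward orbit under $\iota$. So the closure of the whole orbit is compact in $\{P\ne0\}$. ∎
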